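\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sj}{\mathsf j}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ind}{ind}
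\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[An index theorem for domain truncation]{An index theorem for domain truncation of dissipative Drude-Lorentz systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a dispersive Maxwell system in $\R^3$, with bounded measurable coefficients and no prescribed behaviour at infinity, admits a stable truncation to bounded domains. We attach an integer to each frequency in the resolvent set at which the coefficients are coercive. If this integer vanishes, a boundary layer of fixed thickness makes the truncation locally spectrally exact, with exponential convergence. If it does not, no choice of domains, passive boundary conditions and local layers is stable.\\
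The second case occurs for homogeneous chiral media, and for the isotropic lossy Drude system with a smooth periodic plasma frequency. For the latter, whichever exhaustion of $\R^3$ is used, a generic small perturbation vanishing at infinity produces a whole disc of spectral pollution.\\[0.2cm]
\emph{Classification:} 35P99 \: 35Q61 \: 47A53 \: 47A56
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Domain truncation for the Drude-Lorentz model}
Time-harmonic electromagnetic fields $u=(E,H)$ in a dispersive medium filling $\R^3$ are governed by the pencil
\begin{equation}\label{pencil}
\cL(\omega)=A-M(\cdot,\omega),\qquad A=\begin{pmatrix}0&i\curl\\-i\curl&0\end{pmatrix},
\end{equation}
where $\omega\mapsto M(\cdot,\omega)\in L^\infty(\R^3,\C^{6\times6})$ is holomorphic on an open subset of $\C$. The main example is the lossy Drude system
\begin{equation}\label{drude}
M(x,\omega)=\diag\Big(\omega-\frac{\theta_e(x)^2}{\omega+i\gamma_e},\ \omega-\frac{\theta_m(x)^2}{\omega+i\gamma_m}\Big),\qquad\gamma_e,\gamma_m>0.
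\end{equation}
To compute $\sigma(\cL)$ one solves the problem in large bounded domains $\Omega_n$. The eigenvalues of these problems may accumulate at points outside $\sigma(\cL)$; this is spectral pollution.

Ferraresso and Marletta \cite{FM}, building on \cite{ABMW,BFMT}, studied \eqref{drude} in Lipschitz domains when $\theta_e,\theta_m$ are constant at infinity. Away from two exceptional lines, they enclose the pollution in a union of curves. For self-adjoint problems there is also a remedy, the dissipative barrier \cite{Mar,CM}, which moves spurious eigenvalues off the real axis. Neither approach covers a lossy medium which remains structured at infinity, such as a periodic or disordered metamaterial. Is the pollution set still thin for such media? Can it always be removed by a better treatment of the artificial boundary?

We show that both answers are negative, and that a single integer decides when a stable truncation exists.

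\subsection{Notation}
\noindent$\bullet$ $\cH=L^2(\R^3)^6$ and $X=H(\curl,\R^3)^2$, with $\|u\|_X^2=\|u\|^2+\|Au\|^2$. The same norm is used on subdomains. The operator $\curl_0$ has domain $H_0(\curl)$.\\
$\bullet$ $B_R$ is the ball $|x|<R$. We fix a smooth radial $\chi:\R^3\to[0,1]$, supported in $B_1$ and equal to $1$ on $B_{1/2}$, and put $\chi_R=\chi(\cdot/R)$.\\
$\bullet$ A bounded matrix function $M$ is \emph{coercive with phase} $\varphi$, a real number or a real function, if $\im(e^{-i\varphi}M)\ge c>0$ almost everywhere. Here $\im N=(N-N^*)/2i$.\\
$\bullet$ $\cG$ is the open set of $\omega$ for which $M(\cdot,\omega)$ is coercive with a constant phase. For \eqref{drude} it contains the upper half-plane. If $\theta_m=0$, it contains every $\omega$ with $\re\omega\ne0$ and $\im\omega\ne-\gamma_e/2$.\\
$\bullet$ As in \cite{FM}, $\sigma_{\rm poll}((\cL_n)_n)$ consists of the points of $\varrho(\cL)$ which are limits, along a subsequence, of points $\omega_n\in\sigma(\cL_n)$. We put $\|T^{-1}\|=\infty$ if $T$ is not invertible.

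\subsection{Local truncations and main results}
We allow the domain, the boundary condition and the medium far from the origin all to be chosen.

\begin{definition}\label{def:trunc}
Let $L=A-M$, where $M$ is coercive with constant phase $\varphi$. Let $\Omega_n\supset B_{r_n}$ be bounded open sets, with $r_n\to\infty$. A \emph{local truncation} of $L$ is a sequence
\[
L_n=A_n-M_n-K_n:X_n\to\cH_n=L^2(\Omega_n)^6
\]
with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item $A_n$ is a closed restriction of the maximal Maxwell operator in $\Omega_n$. Its domain $X_n$ is invariant under multiplication by Lipschitz functions, $\|(A_n-i)^{-1}\|\le1$ in $\cH_n$, and $(A_nu_k,v_k)\to0$ whenever $u_k,v_k\rightharpoonup0$ in $X_n$.
\item $M_n$ is coercive with a phase $\varphi_n\in C(\overline{\Omega_n})$, and $M_n=M$, $\varphi_n=\varphi$ on $B_{r_n}$.
\item $K_n:X_n\to\cH_n$ is compact, $K_nu$ vanishes on $B_{r_n}$, and $\|[K_n,f]\|_{X_n\to\cH_n}\le c_K\Lip f$ for Lipschitz $f$, with $c_K$ independent of $n$.
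\end{enumerate}
It is \emph{stable} if $\limsup_n\|L_n^{-1}\|_{\cH_n\to X_n}<\infty$. For pencils these notions are applied at each frequency.
\end{definition}

The last two conditions in (T1) hold if $A_n$ is maximal with $\im(A_nu,u)\le0$ and $X_n\cap(\ker A_n)^\perp$ embeds compactly in $\cH_n$. Indeed, then $\ker A_n=\ker A_n^*$, so only the component of $v_k$ in $(\ker A_n)^\perp$ matters. In Lipschitz domains this covers the electric condition $X_n=H_0(\curl)\oplus H(\curl)$, by \cite{Web}, and the Silver-M\"uller condition, by \cite{Cos}.

The \emph{plain truncation} of \cite{FM} uses the electric condition, $M_n=M$ and $K_n=0$. For it, stability is the same as boundedness of $L_n^{-1}$ in $L^2$. Conditions (T2) and (T3) also admit anisotropic and non-local layers of any thickness.

\begin{theorem}\label{thm:main}
There is a locally constant function $\nu:\cG\cap\varrho(\cL)\to\Z$ such that the following hold for every $\omega_*\in\cG\cap\varrho(\cL)$.
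\begin{enumerate}[label=(\roman*)]
\item If $\nu(\omega_*)\ne0$, then every local truncation of $\cL(\omega_*)$ satisfies
\[
\liminf_{n\to\infty}\,r_n^{-1}\|L_n^{-1}\|_{\cH_n\to X_n}>0 .
\]
\item Suppose that $\nu(\omega_*)=0$. Let $O\subset\cG$ be a simply connected domain containing $\omega_*$ on which $\cL(\omega)$ is Fredholm, and let $O'\Subset O$ be open. Let $\Omega_n$ be any bounded Lipschitz domains exhausting $\R^3$. Then the plain truncation can be modified, within a fixed distance of $\partial\Omega_n$, to a local truncation $\cL_n$, holomorphic on $O'$, such that
\begin{enumerate}[label=(\alph*)]
\item $(\cL_n)_n$ is stable, uniformly on compact subsets of $O'\cap\varrho(\cL)$;
\item every point of $\sigma(\cL)\cap O'$ is the limit of a sequence $\omega_n\in\sigma(\cL_n)$;
\item for some $C,\alpha>0$ and all large $n$, every point of $\sigma(\cL_n)\cap O'$ lies within $Ce^{-\alpha r_n}$ of $\sigma(\cL)$.
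\end{enumerate}
\end{enumerate}
In particular, $\cL(\omega_*)$ has a stable local truncation if and only if $\nu(\omega_*)=0$.
\end{theorem}

If $\im M(\cdot,\omega_*)\ge c>0$, then $\nu(\omega_*)=0$ and the layer in (ii) is an explicit multiplication operator. For \eqref{drude} this covers every $O$ which meets the upper half-plane. In general the layer contains a non-local term, which we obtain non-constructively, and we do not claim that it is passive.

Instability does not by itself produce spurious eigenvalues. Our second result shows that for the Drude system it does so generically, even when only the real scalar coefficient $\theta_e$ is varied. Put $\cQ=\{\re\omega>0,\ \im\omega>-\gamma_e/2\}$.

\begin{theorem}\label{thm:poll}
In \eqref{drude} let $\theta_m=0$ and $\theta_e^2=a_0+b$, where $a_0$ is bounded and uniformly continuous, $\inf a_0>0$, and $b\in C_0(\R^3,\R)$. Suppose that for $b=0$ there is $\omega_*\in\cQ\cap\varrho(\cL)$ with $\nu(\omega_*)\ne0$. Then there are an open disc $\Delta\ni\omega_*$ and $\delta>0$ with the following property. For every exhaustion of $\R^3$ by bounded Lipschitz domains, the plain truncation satisfies
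\[
\Delta\subset\sigma_{\rm poll}((\cL_n)_n)
\]
for all $b$ in a dense $G_\delta$ subset of the ball $\|b\|_\infty<\delta$.
\end{theorem}

Finally, the obstruction occurs in passive, reciprocal, isotropic media.

\begin{theorem}\label{thm:ex}
\begin{enumerate}[label=(\roman*)]
\item For a homogeneous chiral medium $M=\omega\left(\begin{smallmatrix}\eps&i\kappa\\-i\kappa&\mu\end{smallmatrix}\right)$ with scalar entries, $\nu(\omega)=\pm2$ at every $\omega\in\cG$ such that $|\im(\omega\kappa)|>|\im(\omega\sqrt{\eps\mu})|$. Such frequencies exist for passive media of arbitrarily weak chirality.
\item For every $\gamma_e>0$ there is a smooth, positive, periodic $\theta_e$ such that \eqref{drude}, with $\theta_m=0$, has a point $\omega_*\in\cQ\cap\varrho(\cL)$ with $\nu(\omega_*)=\pm2$.
\end{enumerate}
\end{theorem}

Thus the pollution set can have interior points as soon as `constant at infinity' is replaced by `periodic at infinity'. Frequencies outside $\cG$, where the coefficients may change sign, are not treated here.

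The one-dimensional ancestor of Theorem \ref{thm:main} is the winding number condition for finite sections of Toeplitz matrices \cite{GF}; see \cite{RRR} for the index theory of band-dominated operators on $\Z$. The integer $\nu$ is a version of the three-dimensional point-gap winding number of non-Hermitian lattice models \cite{Gong}. Denner et al.\ \cite{Den} relate that number to surface states of periodic slabs, and obtain it by giving different lifetimes to Weyl fermions of opposite chirality. Theorem \ref{thm:ex} realises this mechanism with the two helicities of light. Surface eigenvalues can nevertheless be absent \cite{NBS}, which is why Theorem \ref{thm:poll} needs a separate argument. A different invariant, for interfaces at real frequencies, appears in \cite{BLLN}.

We borrow the use of index pairings and Roe algebras from the theory of topological insulators \cite{PS,Kub,EM}, and the cut-and-paste argument from relative index theory \cite{GL}. These methods do not apply directly, because $A$ has an infinite-dimensional kernel and its resolvent is not locally compact. To our knowledge the three theorems above are new.

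Section \ref{sec:index} defines $\nu$. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:nec} and \ref{sec:suff}, Theorem \ref{thm:poll} in Section \ref{sec:poll}, and Theorem \ref{thm:ex} in Section \ref{sec:ex}.

\section{The index of a dispersive medium}\label{sec:index}

A bounded operator $J$ in $L^2(\R^3)^k$ has \emph{range at most $\ell$} if $\supp Ju$ always lies within distance $\ell$ of $\supp u$. In that case
\begin{equation}\label{comm}
\|[J,f]\|\le C\ell\,\|J\|\Lip f ,
\end{equation}
as one sees for real $f$ by rounding $f$ to multiples of $\ell\Lip f$. We call $J$ \emph{locally compact} if $\chi_RJ$ and $J\chi_R$ are compact for all $R$.

Let $\cB$ be the $C^*$-algebra generated by the operators of finite range. The \emph{Roe algebra} $\cR$ is the closure of the locally compact operators of finite range, and is an ideal in $\cB$. A Fourier multiplier belongs to $\cB$ if its symbol is bounded and uniformly continuous, and to $\cR$ if the symbol also vanishes at infinity. Let $\cU$ be the group of invertible elements of $1+\cR$.

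With the Pauli matrices $\sigma_j$ acting on an auxiliary factor $\C^2$, define the projection
\[
p(x)=\tfrac12(1+\sigma\cdot x/|x|),\qquad\text{and put}\quad p_R=(1-\chi_R)p .
\]
Since $\Lip p_R=O(1/R)$, it follows from \eqref{comm} that $[p,J]$ is compact for $J\in\cR$. Hence $Y\mapsto1+p(Y-1)$ is multiplicative on $\cU$ modulo compact operators, and
\[
w(Y)=\ind\big(1+p(Y-1)\big)
\]
is a locally constant homomorphism $\cU\to\Z$. Replacing $p$ by $1-p$ changes the sign of $w$, because the product of the two operators is $Y$ modulo compact operators.

\begin{lemma}\label{lem:curl}
Let $F:\R\to GL_k(\C)$ be continuous and equal to $1$ at $0$ and near $\pm\infty$. Then $F(\curl)\in\cU$ and $w(F(\curl))=\pm2\wind\det F$, with a sign independent of $F$.
\end{lemma}

\begin{proof}
Fix a loop $g:[0,\infty]\to\C\setminus\{0\}$, based at $1$, of winding number one. For a continuous projection-valued function $\Pi$ on $S^2$, let $Y_\Pi$ be the multiplier $1+(g(|\xi|)-1)\Pi(\xi/|\xi|)$. The number $w(Y_\Pi)$ is homotopy invariant and additive under direct sums. It vanishes for constant $\Pi$, by the homotopy $g(|\xi|+s)$, $s\in[0,\infty]$. Therefore $w(Y_\Pi)=w_0c_1(\Pi)$ for a constant $w_0$, where $c_1$ is the Chern number.

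To find $w_0$, let $D=-i\sigma'\cdot\nabla$, with a second set of Pauli matrices, and $Y=(D+i)(D-i)^{-1}$. Then
\[
1+p(Y-1)=\big(D+i\sigma\cdot x/|x|\big)(D-i)^{-1}.
\]
By Callias' theorem \cite{Cal}, $D+i\sigma\cdot x/|x|:H^1\to L^2$ has index $\pm1$; smoothing the potential at $0$ is a compact perturbation. The loop $(t+i)/(t-i)$ is homotopic to $g^{\pm1}$, extended by $1$ to $t<0$. The positive eigenbundle of $\sigma'\cdot\xi$ has $c_1=\pm1$. Hence $w_0=\pm1$.

The symbol $i\xi\times$ of $\curl$ has eigenvalues $0,\pm|\xi|$. Its eigenprojections $\Pi_\pm$ define the two conjugate line bundles in $TS^2\otimes\C$, so $c_1(\Pi_+)=-c_1(\Pi_-)=\pm2$. On the two half-lines, $F$ is homotopic as a based loop to $\diag(g(|t|)^{m_\pm},1,\dots,1)$, with $m_+-m_-=\wind\det F$. Thus $w(F(\curl))=w_0c_1(\Pi_+)(m_+-m_-)$.
\end{proof}

Now let $L=A-M$ with $\im(e^{-i\varphi}M)\ge c>0$ and $\varphi$ constant. We compare $L$ with an operator in which the long waves are damped:
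\[
L^\sharp=dA-M,\qquad\text{where $d$ is the multiplier }\ d(\xi)=\exp\big(i\varphi\chi_{2\Lambda}(\xi)\big).
\]
The difference $L-L^\sharp=(1-d)A$ has a smooth, compactly supported symbol.

\begin{lemma}\label{lem:sharp}
If $\Lambda\ge2(\|M\|_\infty+\|M\|_\infty^2/c)$, then $L^\sharp:X\to\cH$ is invertible, with a bound depending only on $c$ and $\|M\|_\infty$.
\end{lemma}

\begin{proof}
Split $\cH$ into the spectral subspaces $|A|\le\Lambda$ and $|A|>\Lambda$. On the first, which contains $\ker A$, we have $dA=e^{i\varphi}A$. The first diagonal block is thus the compression of $e^{i\varphi}(A-e^{-i\varphi}M)$, and has an inverse of norm at most $1/c$. On the second subspace $\|(dA)^{-1}\|\le1/\Lambda$, and the Schur complement differs from $dA$ by at most $\|M\|_\infty+\|M\|_\infty^2/c\le\Lambda/2$.
\end{proof}

The operator $L^\sharp(A-i)^{-1}\in\cB$ is invertible, so $(L^\sharp)^{-1}\in\cB$. Consequently
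\begin{equation}\label{Y}
Y=L(L^\sharp)^{-1}=1+(1-d)A(L^\sharp)^{-1}\in1+\cR .
\end{equation}

\begin{definition}
If $L$ is invertible, its \emph{index} is $\nu(L)=w(Y)$. We write $\nu(\omega)=\nu(\cL(\omega))$.
\end{definition}

We shall repeatedly use the path
\begin{equation}\label{path}
M_{[s]}=e^{is\varphi}\big((1-s)i+se^{-i\varphi}M\big),\qquad0\le s\le1,
\end{equation}
from $i$ to $M$. Each $M_{[s]}$ is coercive with phase $s\varphi$ and constant $\min(c,1)$. We write $L_s^\sharp$ for the corresponding operator, and take $\Lambda\ge1$ so large that Lemma \ref{lem:sharp} applies for all $s$. Then $L_0^\sharp=A-i$ and $L_1^\sharp=L^\sharp$.

\begin{prop}\label{prop:welldef}
The index is independent of $\Lambda$ and $\varphi$, and is locally constant in $M\in L^\infty$. It vanishes if $\im M\ge c$, or if $M$ is block diagonal and even in $x$.
\end{prop}

\begin{proof}
The operator $Y$ depends continuously on $(\Lambda,\varphi,M)$, and $Y=1$ if $\varphi=0$. The reflection $(E,H)(x)\mapsto(E,-H)(-x)$ commutes with $A$ and $d$, and exchanges $p$ with $1-p$. So $w$ vanishes on elements of $\cU$ commuting with it. This gives the last assertion.

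The admissible phases form an interval modulo $2\pi$, so it remains to compare $\varphi$ with $\varphi+2\pi$. The two indices differ by the value of $w$ on the quotient of the two operators $L^\sharp$. Along \eqref{path} this quotient deforms to the one for $M=i$ and phases $0$, $2\pi$, which commutes with the reflection.
\end{proof}

\section{Instability of local truncations}\label{sec:nec}

We express $\nu(L)$ as the Fredholm index of a differential operator which can itself be truncated. Let $T=A'-M-K$, where $A'$ is $A$ or $A_n$ and $M$ is coercive with a continuous phase $\varphi$. Put $t=1-\chi_2$ and, on fields with values in $\C^6\otimes\C^2$, define
\[
\widehat T=A'-\widehat M-pK,\qquad\widehat M(x)=p(x)M_{[t(x)]}(x)+(1-p(x))\,i ,
\]
using \eqref{path} pointwise. The unitary matrix $Z=\exp(it\varphi p)$ is continuous, and $\im(Z^*\widehat M)\ge\min(c,1)$. Outside $B_2$ we have
\begin{equation}\label{far}
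p\widehat Tu=pTu,\qquad(1-p)\widehat Tu=(1-p)(A'-i)u .
\end{equation}

\begin{lemma}\label{lem:compact}
Let $N$ be a bounded matrix function acting on $\C^6\otimes\C^l$, with $\im(Z^*N)\ge c>0$ for a $U(l)$-valued function $Z$, continuous on $\R^3$ in \textup{(i)} and on $\overline{\Omega_n}$ in \textup{(ii)}.
\begin{enumerate}[label=(\roman*)]
\item If $u_k\rightharpoonup0$ in $X$ and $(A-N)u_k\to0$ in $L^2_{\rm loc}$, then $\|\chi_Ru_k\|_X\to0$ for every $R$.
\item If $u_k\rightharpoonup0$ in $X_n$ and $(A_n-N)u_k\to0$, then $\|u_k\|_X\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $f=\chi_R$ in (i) and $f=1$ in (ii). Then
\[
c\int f|u_k|^2\le\im(Nu_k,fZu_k)=\im(A'u_k,fZu_k)+o(1).
\]
If $Z$ is Lipschitz, the last product tends to zero, by the div-curl lemma in (i) and by (T1) in (ii). Uniform approximation gives the same for continuous $Z$. The equation then controls $A'u_k$.
\end{proof}

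\begin{lemma}\label{lem:far}
Suppose that $\|[K,f]u\|\le c_K\Lip f\,\|u\|_X$ and $\|u\|_X\le C\|Tu\|$ for all $u$ and $f$, with $C\ge3$. There is $C'$, depending only on $c_K$, such that $\|u\|_X\le4C\|\widehat Tu\|$ whenever $u$ vanishes on a ball $B_R$ with $R\ge C'C$.
\end{lemma}

\begin{proof}
We have $pu=p_Ru$, and $p_RT=p_R\widehat T$ for $R\ge4$ by \eqref{far}. Hence
\[
\|pu\|_X\le C\|Tp_Ru\|\le C\|\widehat Tu\|+O(C/R)\|u\|_X .
\]
The same holds for $(1-p)u$, because $\|v\|_X\le3\|(A'-i)v\|$. Add the two estimates.
\end{proof}

\begin{prop}\label{prop:ind}
If $L$ is invertible, then $\widehat L$ is Fredholm of index $\nu(L)$. For any local truncation, $L_n$ and $\widehat L_n$ are Fredholm of index zero.
\end{prop}

\begin{proof}
Recall that an operator has closed range and finite-dimensional kernel if it maps no normalised weakly null sequence to a null sequence. The index is constant along paths of such operators.

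By Lemma \ref{lem:compact}(ii), replacing $M_n$ by $(M_n)_{[s]}$ gives such paths from $A_n-i$ to $A_n-M_n$ and to $A_n-\widehat M_n$. Since $K_n$ is compact, the second assertion follows.

Write $L_s^\sharp=A-M_{[s]}-K_s$, where $K_s$ is convolution with a Schwartz function, and put $T_s=L_s^\sharp$. Suppose that $u_k\rightharpoonup0$ in $X$ and $\widehat T_su_k\to0$. As $K_s$ is locally compact, Lemma \ref{lem:compact}(i) gives $\|\chi_Ru_k\|_X\to0$. For large $R$, Lemma \ref{lem:far} then gives $\|(1-\chi_R)u_k\|_X\to0$. Thus $\ind\widehat T_1=\ind\widehat T_0=\ind(A-i)=0$.

By \eqref{far}, $p\widehat T_1-pL^\sharp$ is a compactly supported multiplication operator, and by \eqref{Y}, $Y-1=K_1(L^\sharp)^{-1}\in\cR$. So, modulo compact operators,
\[
\big(1+p(Y-1)\big)\widehat T_1\equiv\widehat T_1+p(Y-1)p\widehat T_1\equiv\widehat T_1+p(Y-1)L^\sharp=\widehat T_1+pK_1=\widehat L .\qedhere
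\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $L=\cL(\omega_*)$. Exchanging $p$ and $1-p$ throughout if necessary, we may assume that $\ind\widehat L<0$. Then there are a finite rank operator $F=\sum_j(\cdot,f_j)g_j$ and a vector $v$ such that
\begin{equation}\label{border}
\|u\|_X+|z|\le C_0\|(\widehat L+F)u+zv\|\qquad\text{for all $u$ and all }z\in\C .
\end{equation}
This estimate survives small perturbations, so we may take $f_j,g_j,v$ of compact support.

Suppose that $C_n=\max(3,\|L_n^{-1}\|_{\cH_n\to X_n})=o(r_n)$ along a subsequence. Take $n$ large in this subsequence and let $(\widehat L_n+F)u+zv=0$. The function $\psi=\chi_{r_n}$ equals $1$ on the supports of $f_j,g_j,v$. By (T2) and (T3),
\[
(\widehat L+F)\psi u+zv=[A,\psi]u,\qquad\widehat L_n(1-\psi)u=-[\widehat L_n,\psi]u .
\]
Both right-hand sides are $O(1/r_n)\|u\|_X$. From \eqref{border} and Lemma \ref{lem:far}, with $R=r_n/2$, we obtain
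\[
\|u\|_X+|z|\le(C_0+4C_n)\,O(1/r_n)\|u\|_X .
\]
For large $n$ this forces $u=0$ and $z=0$. So $\widehat L_n+F$ is injective and its range omits $v$. This contradicts $\ind\widehat L_n=0$.
\end{proof}

\begin{rem}
By Lemma \ref{lem:compact}(i), $\widehat L$ stays Fredholm when $M$ is deformed, with the same phase, by terms vanishing at infinity. If $\theta_e,\theta_m$ are asymptotically constant and $\cL(\omega)$ is invertible, then so is its constant-coefficient limit. Proposition \ref{prop:welldef} then gives $\nu(\omega)=0$. This explains why the obstruction is absent from \cite{FM}.
\end{rem}

\section{Spectrally exact truncations}\label{sec:suff}

We use the fact that $K_1(\cR)\cong\Z$ for the Roe algebra of $\R^3$, see \cite[Thm.~6.4.10]{HR}.

\begin{lemma}\label{lem:K}
If $Y\in\cU$ acts in $\cH$ and $w(Y)=0$, then $Y$ is joined to $1$ by a norm-continuous path in $\cU$.
\end{lemma}

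\begin{proof}
The homomorphism $K_1(\cR)\to\Z$ induced by $w$ is non-zero by Lemma \ref{lem:curl}, hence injective. So for some $k$ the operator $Y\oplus1$ in $\cH\oplus\cH^k$ is joined to $1$.

Decompose $\cH$ over the unit cubes. A locally compact operator of finite range has compact blocks, and only boundedly many non-zero ones in each row and column. After a small perturbation we may therefore assume that $Y-1=P(Y-1)P$, where $P$ is a direct sum of finite rank projections, one for each cube. Choose, cube by cube, a unitary $V:\cH\oplus\cH^k\to\cH$ with $V(Pu,0)=Pu$. Conjugation by $V$ preserves the Roe algebras and takes $Y\oplus1$ to $Y$. It transports the path to $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
\emph{Step 1: a path of media.} For each $\omega\in\cG$, the numbers $z$ for which $\im(\bar zM(\cdot,\omega))$ is uniformly positive form an open convex cone. A partition of unity and simple connectivity therefore give a continuous phase $\varphi(\omega)$ on $O$. The Riemann mapping theorem, or a linear contraction if $O=\C$, gives a continuous family of holomorphic maps $f_s:O\to O$ with $f_0={\rm id}$ and $f_1\equiv\omega_*$. We define
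\[
T^s(\omega)=A-M^s(\omega)-J^s(A-i),\qquad 0\le s\le3,
\]
in three parts.
\begin{itemize}
\item For $s\le1$, let $T^s(\omega)=\cL(f_s(\omega))$.
\item For $1\le s\le2$, we join $L=\cL(\omega_*)$ to $A-i$ through invertible operators. First follow $Y_\tau L^\sharp=L+(Y_\tau-Y)L^\sharp$, where $Y_\tau$ joins $Y$ to $1$ as in Lemma \ref{lem:K}. Then follow $L_\tau^\sharp$ from $\tau=1$ to $\tau=0$.
\item For $s\ge2$, let $T^s=A-i$.
\end{itemize}
Here $J^s\in\cR$, with $J^s=0$ unless $1<s<2$, and $M^s$ is coercive with a constant phase $\varphi^s$. All of these depend continuously on $(s,\omega)$. If $\im M(\cdot,\omega_*)\ge c$, we can take $\varphi(\omega_*)=0$, and then every $J^s$ is zero.

There are $C$ and $R_0$ such that
\begin{equation}\label{Tfar}
\|u\|_X\le C\|T^s(\omega)u\|\quad\text{if $u=0$ on }B_{R_0},\qquad(s,\omega)\in[0,3]\times\overline{O'} .
\end{equation}
Otherwise, by compactness, one of these Fredholm operators would map a normalised weakly null sequence to a null sequence.

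\emph{Step 2: the layer.} For a large integer $m$ and $0\le j\le3m$, put $N_j=M^{j/m}$. Approximate $J^{j/m}$ by a locally compact $J_j$ of finite range, taking $J_j=0$ when $J^{j/m}=0$. Let $\ell$ bound these ranges. We can arrange that \eqref{Tfar} holds, with constant $2C$, for $A-N_j-J_j(A-i)$, and that
\begin{equation}\label{close}
\|N_j-N_k\|_\infty+\|J_j-J_k\|\le1/(20C)\qquad\text{for }|j-k|\le2 .
\end{equation}
For $h>m\ell$ define
\[
t_n(x)=\max\{0,\,3-h^{-1}\dist(x,\R^3\setminus\Omega_n)\},\qquad\psi_j=\max\{0,\,1-|mt_n-j|\}.
\]
The $\psi_j$ form a partition of unity, with $\Lip\psi_j\le m/h$. With the electric boundary condition, and extending functions by zero before applying $J_j$, set
\[
\cL_n(\omega)=A_n-\sum_j\psi_jN_j(\omega)-K_n,\qquad K_n=\sum_j\psi_jJ_j(A_n-i).
\]
This is a local truncation with $r_n=\dist(0,\R^3\setminus\Omega_n)-3h$. Indeed, (T2) holds for large $m$ with $\varphi_n=\sum_j\psi_j\varphi^{j/m}$, and (T3) follows from \eqref{comm}, with $c_K$ independent of $h$. Moreover, $K_nu$ depends only on the values of $u$ outside $B_{r_n}$.

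Let $u\in X_n$ vanish on $B_{R_0}$, and let $v=\psi_ju$. Then
\[
\|v\|_X\le2C\|(A_n-N_j-J_j(A_n-i))v\|_{\cH_n} .
\]
For $j<2m$ this holds because $\supp v$ is at distance at least $h>\ell$ from $\partial\Omega_n$. For $j\ge2m$ the operator is $A_n-i$, an isometry from $X_n$ to $\cH_n$. The supports of $\psi_j$ and $\psi_k$ are more than $\ell$ apart if $|j-k|>2$. So, by \eqref{close}, the vector on the right differs from $\cL_n(\omega)v$ by at most $\|v\|_X/(4C)$. It follows that
\[
\|\psi_ju\|_X\le4C\|\cL_n(\omega)\psi_ju\|\le4C\|\cL_n(\omega)u\|+O(1/h)\|u\|_X .
\]
We sum over $j$ and fix $h$ large. With a new constant, independent of $n$ and of $\omega\in O'$,
\begin{equation}\label{Lnfar}
\|u\|_X\le C\|\cL_n(\omega)u\|\qquad\text{if $u\in X_n$ and $u=0$ on }B_{R_0}.
\end{equation}

\emph{Step 3: convergence.} Let $\psi=\chi_{r_n}$. Then
\begin{equation}\label{inner}
\cL(\omega)\psi u=\cL_n(\omega)\psi u=\psi\cL_n(\omega)u+[A,\psi]u .
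\end{equation}
For $\omega$ in a compact subset of $O'\cap\varrho(\cL)$, estimate $\psi u$ by \eqref{inner} and $(1-\psi)u$ by \eqref{Lnfar}. The commutators are $O(1/r_n)$, so $\cL_n(\omega)$ is uniformly bounded below for large $n$. It has index zero, and (a) follows.

By the analytic Fredholm theorem, $\sigma(\cL)\cap O$ consists of isolated eigenvalues, which are poles of $\cL^{-1}$. If $\omega_0\in O'$ and $\cL(\omega_0)u=0$ with $u\ne0$, then $\cL_n(\omega_0)\psi u\to0$. Hence $\|\cL_n(\omega_0)^{-1}\|\to\infty$, whereas $\cL_n^{-1}$ stays bounded on small circles about $\omega_0$. The maximum principle gives (b).

Finally, let $\cL_n(\omega)u=0$ with $\omega\in O'$. The function $g=(1-\chi_{2R_0})e^{\beta\min(|x|,r_n)}$ commutes with $K_n$, so $\|\cL_n(\omega)gu\|\le\beta\|gu\|+C\|u\|$. For small $\beta>0$, \eqref{Lnfar} gives $\|gu\|\le C\|u\|$. Then \eqref{inner} yields
\[
\|\cL(\omega)\psi u\|\le Ce^{-\beta r_n/2}\|\psi u\|,\qquad\psi u\neq0,
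\]
for large $n$. Since $\cL^{-1}$ has finitely many poles in $\overline{O'}$, each of finite order, (c) follows.
\end{proof}

\begin{rem}
When $\im M(\cdot,\omega_*)\ge c$, the proof uses neither $\cR$ nor the Fourier transform. It then applies to any unbounded Lipschitz domain $\Omega$ with the electric condition, for instance a waveguide. One takes $\Omega_n=\Omega\cap B_{R_n}$, assumed Lipschitz, and measures distances in $t_n$ from the sphere $|x|=R_n$.
\end{rem}

\section{Generic spectral pollution}\label{sec:poll}

Let $\theta_m=0$ and $\theta_e^2=a$, with $\inf a>0$. Then $M=\omega\diag(\eps,1)$, where
\[
\eps=1+\zeta(\omega)a,\qquad\zeta(\omega)=-\frac1{\omega^2+i\gamma_e\omega},\qquad\im\zeta>0\text{ on }\cQ .
\]
We shall also need complex symmetric matrices $\eps$ with $\im\eps\ge c>0$. For a plain truncation, eliminating $H$ leads to the Schur complement
\[
S_n=\curl\curl_0-\omega^2\eps\qquad\text{in }L^2(\Omega_n)^3 .
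\]
Let $P$ project onto $\ker\curl_0$. By \cite{Web}, $1-P$ is compact from $H_0(\curl)$ to $L^2$. So $S_n$ is Fredholm of index zero, and it is invertible exactly when $L_n$ is. In that case $S_n^{-1}+(P\omega^2\eps P)^{-1}P$ is compact, whence
\begin{equation}\label{ess}
\|S_n^{-1}\|_{\rm ess}\le1/(c|\omega|^2).
\end{equation}
Moreover, a uniform bound for $S_n^{-1}$ in $L^2$ implies stability of $(L_n)_n$. Indeed, $L_n(E,H)=(f,g)$ gives $S_nE=\omega f+i\curl g$. With $R=(\curl\curl_0+1)^{-1}$ and $N=1+\omega^2\eps$, the identity $S_n^{-1}=R+RNR+RNS_n^{-1}NR$ bounds $S_n^{-1}$ from $H_0(\curl)'$ to $H_0(\curl)$.

We say that uniformly bounded matrices $N_k$, coercive with a common constant phase and a common bound, \emph{$H$-converge} to $N$ if $N_kE_k\rightharpoonup NE$ whenever $E_k\rightharpoonup E$ in $H(\curl)$ and $\Div N_kE_k$ is precompact in $H^{-1}$. Convergence almost everywhere implies this.

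So does fine layering, by the lamination formula of Murat and Tartar \cite[Ch.~12]{Tar}. Layers with normal $\mathbf n$, made of matrices $N^j$ in proportions $\vartheta_j$, have as their limit the \emph{laminate} $Ne=\sum_j\vartheta_jN^je^j$. Here $e^j-e$ is parallel to $\mathbf n$, $\sum_j\vartheta_je^j=e$, and $\mathbf n\cdot N^je^j$ is independent of $j$. The proof uses only the div-curl lemma, so it is local and applies to complex matrices. Lamination preserves symmetry and every bound $\im(e^{-i\varphi}N)\ge c>0$.

\begin{lemma}\label{lem:persist}
Fix a bounded Lipschitz domain. Let $N_k(z)$ and $N(z)$ be coercive and holomorphic in a connected open set, and locally bounded uniformly in $k$. Suppose that $N_k(z)$ $H$-converges to $N(z)$ for each $z$. Put $S^k(z)=\curl\curl_0-N_k(z)$, and define $S(z)$ likewise. If $S$ is invertible at some point, but not at $z_0$, then there are $z_k\to z_0$ such that $S^k(z_k)$ is not invertible for large $k$.
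\end{lemma}

\begin{proof}
Let $S(z)$ be invertible, and suppose that $\|E_k\|=1$ and $f_k=S^k(z)E_k\to0$ along a subsequence. Then $\curl E_k$ is bounded and $\Div N_kE_k=-\Div f_k$. Every weak limit lies in $\ker S(z)$, so $E_k\rightharpoonup0$ and $(1-P)E_k\to0$. Also $(N_kE_k,PE_k)=-(f_k,PE_k)\to0$. Hence $(N_kE_k,E_k)\to0$, contrary to coercivity.

Thus $S^k(z)^{-1}$ is bounded for large $k$, and by $H$-convergence it tends weakly to $S(z)^{-1}$. By equicontinuity the bound is uniform on a small circle about the pole $z_0$ of $S^{-1}$. If infinitely many $S^k$ were invertible inside this circle, we would obtain $\oint(z-z_0)^jS(z)^{-1}dz=0$ for all $j\ge0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:lam}
Let $\im\zeta>0$ and $0<\tau<\alpha$. Within distance $\tau$ of $\eps_0=1+\zeta\alpha$ there is a non-empty open set $\cV_\alpha$ of complex symmetric matrices, each of which is a laminate of laminates of scalar media $1+\zeta a'$ with real $a'$ and $|a'-\alpha|<\tau$.
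\end{lemma}

\begin{proof}
Layer the values $\alpha+t_1$ and $\alpha-t_2$, for small $t_1,t_2>0$, so that their mean is $\alpha$. The laminate is $\eps_0+h\,\mathbf n\mathbf n^T$, where $\eps_0+h$ is the harmonic mean of the two permittivities. A calculation gives
\[
-\frac{\zeta^2}{h}=\frac{\eps_0}{t_1t_2}+\zeta\Big(\frac1{t_2}-\frac1{t_1}\Big).
\]
As $\eps_0$ and $\zeta$ are independent over $\R$, the values of $h$ fill an open set arbitrarily close to $0$. Choose six normals such that the $\mathbf n_j\mathbf n_j^T$ form a basis of the symmetric matrices, and layer six such laminates in equal proportions. The result is
\[
\eps_0+\tfrac16\textstyle\sum_jh_j\mathbf n_j\mathbf n_j^T+O(|h|^2),
\]
which is biholomorphic in $(h_1,\dots,h_6)$ near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poll}]
By Proposition \ref{prop:welldef} there are a disc $\Delta\Subset\cQ$ about $\omega_*$ and $\delta_1>0$ such that $A-\omega\diag(\eps,1)$ is invertible, with non-zero index, whenever
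\begin{equation}\label{nbhd}
\omega\in\Delta,\qquad\|\eps-1-\zeta(\omega)a_0\|_\infty<\delta_1 .
\end{equation}
Take $\delta<\frac12\inf a_0$ with $\delta\sup_\Delta|\zeta|<\delta_1/2$. Given an open disc $\Delta'\subset\Delta$ and $n_0$, consider the set of $b$ for which some $\cL_n$ with $n\ge n_0$ has an eigenvalue in $\Delta'$. By Baire's theorem, applied to a countable base of discs, it suffices to show that this set is open and dense in the ball $\|b\|_\infty<\delta$.

For $\im\omega>0$, Drude media and their laminates satisfy $\im(\omega\eps)\ge\im\omega$, so $S_n$ is invertible. Lemma \ref{lem:persist} therefore applies to them in the variable $\omega\in\cQ$. This proves openness.

For density, fix $a=a_0+b$, a point $\omega_0\in\Delta'$ and a small $\tau>0$. Choose $\tilde a$ with finitely many values, constant on the cubes of a grid, such that $|\tilde a-a|<\tau$. For each value $\alpha$, apply Lemma \ref{lem:lam} with $\zeta=\zeta(\omega_0)$, and choose a ball in $\cV_\alpha$ with centre $\eps_\alpha$ and a common radius $2r$. The medium $\tilde\eps(x)=\eps_{\tilde a(x)}$ satisfies \eqref{nbhd} at $\omega_0$. By Theorem \ref{thm:main}(i), the operators $S_n=\curl\curl_0-\omega_0^2\tilde\eps$ satisfy $\|S_n^{-1}\|\to\infty$. Fix $n\ge n_0$ such that $\lambda=\|S_n^{-1}\|$ exceeds both $1/(r|\omega_0|^2)$ and the bound in \eqref{ess}.

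We claim that $S_n-\omega_0^2V$ is not invertible for some symmetric matrix function $V$ with $|V|\le r$. If $\lambda=\infty$, take $V=0$. Otherwise we use the antilinear eigenvalue problem of \cite{GP}. Since $S_n$ is complex symmetric, the map $Tv=S_n^{-1}\bar v$ satisfies $T^2=S_n^{-1}(S_n^{-1})^*$. By \eqref{ess}, $T^2v=\lambda^2v$ for some $v\ne0$. Let $u=Tv+\lambda v$ if this is non-zero, and $u=iv$ otherwise. Then $Tu=\lambda u$, that is, $S_nu=\lambda^{-1}\bar u$. The claim holds with
\[
V=\frac1{\lambda\omega_0^2}\,\frac{\bar u\,\bar u^T}{|u|^2}\qquad(V=0\text{ where }u=0).
\]

If $V\ne0$, approximate it almost everywhere by symmetric $V_k$, constant on the cubes of finer grids, with $|V_k|\le r$. Apply Lemma \ref{lem:persist} to $\omega_0^2(\tilde\eps+zV_k)$ in the disc $|z|<2$. In either case we obtain a medium on $\Omega_n$, constant on cubes and with values in $\cV_{\tilde a(x)}$, whose operator at $\omega_0$ is not invertible.

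On each cube this medium is a laminate of laminates. Keeping the normals, proportions and values $a'$ fixed, we extend it holomorphically to $\omega\in\cQ$. We now make three successive approximations. We replace the outer laminations by thin layers, and then the inner laminations by thinner layers. This gives a real scalar function $a'$ with $|a'-a|<2\tau$ on $\Omega_n$. Lastly we approximate $a'-a$ almost everywhere by $b'\in C_c(\Omega_n)$ with $|b'|\le2\tau$. By Lemma \ref{lem:persist}, an eigenvalue remains in $\Delta'$ at each step, if the approximation is fine enough. So $b+b'$ belongs to our set, and $\tau$ was arbitrary.
\end{proof}

\section{Examples}\label{sec:ex}

Write $A=\sj\otimes\curl$ with $\sj=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$, and write $d(t)$ for the value of $d$ at $|\xi|=|t|$.

\subsection{Homogeneous chiral media}

\begin{proof}[Proof of Theorem \ref{thm:ex}(i)]
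The polynomial $\det(t\sj-M)=\omega^2\eps\mu-(t-\omega\kappa)^2$ has roots $\omega\kappa\pm\omega\sqrt{\eps\mu}$. By hypothesis they lie strictly on the same side of $\R$. So $L$ is invertible, and the argument of the polynomial changes by $\pm2\pi$ along $\R$. In \eqref{Y} we have $Y=F(\curl)$, with
\[
F(t)=(t\sj-M)(d(t)t\sj-M)^{-1}.
\]
Conjugation by $\diag(1,-1)$ reverses $\kappa$, so by convexity $M$ stays coercive, with the same bounds, as $\kappa$ is scaled to $0$. By Lemma \ref{lem:sharp}, $\det(d(t)t\sj-M)$ has no real zeros during this deformation. For $\kappa=0$ it is even in $t$, so its argument has zero increment. Hence $\wind\det F=\pm1$, and Lemma \ref{lem:curl} gives $\nu=\pm2$.

For a passive example take
\[
M(\omega)=\omega-\frac{\theta^2}{\omega+i\gamma}+\frac{\vartheta}{(\omega+i\gamma)^2}\,\sj,\qquad0<\vartheta\le\gamma\theta^2 .
\]
For real $\omega$ we have $\im M\ge(\gamma\theta^2-\vartheta)/(\omega^2+\gamma^2)\ge0$. By the maximum principle, $\im M\ge\im\omega$ in the upper half-plane. For large real $k$, the equation $\omega-\theta^2/(\omega+i\gamma)=k$ has a solution $\omega=k+O(1/k)$. There $M=k+O(k^{-2})$ is coercive, $\omega\sqrt{\eps\mu}=\pm k$ is real, and $\omega\kappa=\vartheta(\omega+i\gamma)^{-2}$ is not real.
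\end{proof}

\begin{rem}
The passivity condition $\|(A_n-i)^{-1}\|\le1$ in (T1) cannot be dropped. In the last example $L$ acts as $A-(k\pm\omega\kappa)$ on the eigenspaces of $\sj$. The Silver-M\"uller condition on one eigenspace and its amplifying adjoint on the other give a uniformly invertible sequence.
\end{rem}

\subsection{Isotropic Drude crystals}
We produce chirality from the arrangement of an isotropic material. Let $\cT$ be the tetrahedral group of twelve rotations, generated by the cyclic permutation of the coordinates and the half-turns about the axes. Periodicity refers to $(2\pi\Z)^3$, and $\av{\cdot}$ is the mean over a cell.

Let $\eps$ be periodic, symmetric and coercive with a constant phase. For small $q\in\R^3$ put $\nabla_q=\nabla+iq$. Let $\phi_l^q$ be the periodic function of mean zero such that
\begin{equation}\label{cell}
\av{\eps(e_l+\nabla_q\phi_l^q)\cdot\nabla_{-q}\psi}=0\qquad\text{for all periodic $\psi$ of mean zero}.
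\end{equation}
Define $\eps^{\rm eff}(q)e_l=\av{\eps(e_l+\nabla_q\phi_l^q)}$. With $\phi_l=\phi_l^0$ and $F_l=\eps(e_l+\nabla\phi_l)$, set
\[
\Gamma(\eps)=\tfrac13\sum_{j,m,l}\sgn(jml)\,\av{\phi_l(F_j)_m},
\]
where $\sgn(jml)$ is the alternating symbol.

\begin{lemma}\label{lem:gyr}
If $\eps$ is scalar and $\cT$-invariant, then for a scalar $\eps_h\ne0$,
\[
\eps^{\rm eff}(q)=\eps_h+\Gamma(\eps)\,(iq\times{})+O(|q|^2).
\]
Moreover, there is a smooth, positive, periodic, $\cT$-invariant function $a$ with $\Gamma(a)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{cell}, $\eps^{\rm eff}_{jl}(q)=\av{(e_j+\nabla_{-q}\phi_j^{-q})\cdot\eps(e_l+\nabla_q\phi_l^q)}$, and this expression is stationary in both correctors. Its linear term at $q=0$ is therefore $i\sum_mq_mG_{jml}$, where
\[
G_{jml}=\av{\phi_l(F_j)_m-\phi_j(F_l)_m}.
\]
Invariance under the half-turns makes $G_{jml}$ vanish unless the indices are distinct. Cyclic invariance and antisymmetry in $j,l$ then give $G_{jml}=\Gamma\sgn(jml)$. Likewise $\eps^{\rm eff}(0)$ is scalar, and it is non-zero by coercivity.

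For the second assertion, let $k=(1,2,3)$ and choose $v\ne0$ with $ik\times v=|k|v$. Let $\Phi$ be the sum of the twelve rotated copies of the field $\re(ve^{ik\cdot y})$. The frequencies $\pm Rk$, $R\in\cT$, are distinct, so $\Phi\ne0$. Also $\curl\Phi=|k|\Phi$. The matrix $\eps_\delta=1-\delta(\nabla\Phi+\nabla\Phi^T)$ is $\cT$-equivariant, with correctors $\phi_l=\delta\Phi_l+O(\delta^2)$. Since $\av{\phi_l}=0$ and $\eps_\delta$ is symmetric,
\[
\Gamma(\eps_\delta)=-\tfrac13\delta^2\av{\Phi\cdot\curl\Phi}+O(\delta^3)\ne0
\]
for small $\delta>0$.

By the theorem of Marino and Spagnolo \cite{MS}, every real symmetric uniformly elliptic coefficient on a bounded domain is the homogenisation limit of uniformly elliptic scalar coefficients. Apply this to $\eps_\delta$ on a fundamental polyhedron of the group generated by $\cT$ and the periods, and extend the scalar coefficients by symmetry. Homogenisation is local, so the correctors converge strongly in $L^2$ and the fluxes $F_j$ converge weakly. Hence $\Gamma$ converges, and is non-zero for some invariant scalar coefficient. The same continuity allows us to mollify this coefficient with a radial kernel.
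\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(ii)]
\emph{Step 1: the parameters.} Take $a$ from Lemma \ref{lem:gyr} and $\eps=1+\zeta a$. The function $\beta(\zeta)=\Gamma(\eps)/\eps_h$ is holomorphic on $\C\setminus(-\infty,-1/\max a]$. It vanishes at $0$ and, by homogeneity, has a non-zero limit as $\zeta\to+\infty$. It is therefore an open map. Fix a small $\zeta$, with argument close to $3\pi/4$, such that $\im\beta\ne0$.

Put $\omega=\eps_h^{-1/2}$. This number is close to $1$ and has $\im\omega<0$, while $-1/(\zeta\omega)$ has argument close to $\pi/4$. So the equation $\omega+i\gamma_e=-\lambda/(\zeta\omega)$ determines real numbers $\lambda,\gamma_e>0$. As $\im\zeta>0$, we have $\omega\in\cQ$. For $\theta_e(x)^2=\lambda a(x/\eta)$, the Drude coefficient at $\omega$ is
\[
M=\omega\diag(\eps(x/\eta),1).
\]
We show that $\omega\in\varrho(\cL)$ and $\nu(\omega)=\pm2$ for small $\eta>0$. Rescaling $x$ then gives any prescribed $\gamma_e$. By Lemma \ref{lem:sharp}, both $\Lambda$ and the bound for $R=(L^\sharp)^{-1}$ can be taken independent of $\eta$.

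\emph{Step 2: reduction to a multiplier.} Let $K=(1-d)A$, and let $\Psi$ be the multiplier $\chi_{4\Lambda}(\xi)$. Since $(1-\Psi)K=0$,
\[
Y=1+KR=\big(1+KR(1-\Psi)\big)\big(1+K\Psi R\Psi\big).
\]
The operator $KR(1-\Psi)$ has square zero, so the first factor is joined to $1$ in $\cU$. By periodicity, $R$ couples $\xi$ only to $\xi+\eta^{-1}\Z^3$. For $8\Lambda\eta<1$ the second factor is therefore a Fourier multiplier, with a symbol $y(\xi)$ equal to $1$ for $|\xi|\ge2\Lambda$.

For $|\xi|\le2\Lambda$, put $q=\eta\xi$ and consider Bloch waves $e^{i\xi\cdot x}u(x/\eta)$. Split $u$ into its mean and its part $(E',H')$ of mean zero, on which $d=1$. The mean-zero block of $L^\sharp$ is uniformly invertible for small $\eta$: it is coercive on the gradients, and $|A|\ge1/(2\eta)$ on their complement. Eliminating this block gives
\[
y(\xi)=\big(A(\xi)-m(\xi)\big)\big(d(\xi)A(\xi)-m(\xi)\big)^{-1},\qquad m(\xi)=\omega\diag(\eps_\eta(\xi),1).
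\]
The inverse here is a compression of a fibre of $R$, so it is bounded uniformly in $\eta$. The matrix $\eps_\eta$ is given by $\eps_\eta(\xi)e=\av{\eps(e+E')}$, where
\[
\nabla_q\times\nabla_q\times E'=\eta^2\omega^2\big(\eps(e+E')-\av{\eps(e+E')}\big).
\]
This equation shows that the component of $E'$ orthogonal to the $q$-gradients is $O(\eta^2)$. Testing it against gradients shows that the remaining component solves \eqref{cell} up to $O(\eta^2)$. By Lemma \ref{lem:gyr},
\[
m(\xi)=m^0(\xi)+O(\eta^2),\qquad m^0(\xi)=\omega\diag\big(\eps_h+\eta\,\Gamma(\eps)(i\xi\times{}),\,1\big).
\]

\emph{Step 3: the winding number.} On the eigenspace of $i\xi\times$ with eigenvalue $t$, the matrices $A-m^0$ and $dA-m^0$ are $2\times2$. As $\omega^2\eps_h=1$, their determinants are
\[
D_1(t)=1+\eta\beta t-t^2,\qquad D_2(t)=1+\eta\beta t-d(t)^2t^2 .
\]
Since $\im\beta\ne0$, we have $|D_1|\ge c\eta$ on $\R$, so $(A-m^0)^{-1}=O(1/\eta)$. For small $\eta$, both factors of $y$ therefore remain invertible along the segment from $m$ to $m^0$. Hence $Y$, and with it $L$, is invertible, and $\nu(\omega)=w(F(\curl))$ with $\det F=D_1/D_2$.

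As $t$ runs through $[-2\Lambda,2\Lambda]$, the curve $D_1(t)$ starts and ends near the negative real axis. It passes the origin on opposite sides near $t=-1$ and $t=1$. Its argument thus changes by $\pm2\pi+O(\eta)$. On the same interval $D_2$ is bounded away from zero uniformly in $\eta$, and differs from an even function by $O(\eta)$. Its argument changes by $O(\eta)$. So $\wind\det F=\pm1$, and Lemma \ref{lem:curl} gives $\nu(\omega)=\pm2$.
\end{proof}

\end{document}
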